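\documentclass[10pt,reqno]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\usepackage{hyperref}
\numberwithin{equation}{section}
\let\Re=\undefined\DeclareMathOperator{\Re}{Re}
\let\Im=\undefined\DeclareMathOperator{\Im}{Im}
\DeclareMathOperator{\Op}{Op}
\newcommand{\R}{\mathbb{R}}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\ve}{\varepsilon}
\newcommand{\wto}{\rightharpoonup}
\newcommand{\cH}{\mathcal{H}}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\begin{document}
\title[Sharp range of radial scattering]{The Sharp Range of Scattering Below the Ground State for the Focusing Fractional NLS with Radial Data}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine exactly when all radial solutions below the ground state scatter for the focusing, mass-supercritical and energy-subcritical fractional NLS with $d\geq2$ and $\frac12<s<1$. This happens if and only if $p\geq 1+\frac{4}{2d-1}$. Earlier results required $s\geq\frac{d}{2d-1}$. Scattering is proved with weighted Strichartz estimates and the fractional virial identity. The endpoint power also requires a rigidity theorem for a limiting equation on the line. For smaller powers we construct arbitrarily small radial solutions that concentrate on an expanding sphere.
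\end{abstract}

\maketitle

\begin{center}
\begin{minipage}{100mm}
{\small {\bf Key Words:} fractional Schr\"odinger equation; scattering; weighted Strichartz estimate; ring solution.}\\
{\small {\bf AMS Classification:} 35P25, 35Q55, 35R11.}
\end{minipage}
\end{center}

\section{Introduction}

We consider the Cauchy problem for the focusing fractional nonlinear Schr\"odinger equation
\begin{equation}\label{eq}
\begin{cases} i\partial_tu-(-\Delta)^su=-|u|^{p-1}u,\quad (t,x)\in\R\times\R^d,\\ u(0,x)=u_0(x),\end{cases}
\end{equation}
whose linear part goes back to Laskin \cite{Laskin}. Throughout the paper,
\begin{equation}\label{range}
d\geq2,\qquad \tfrac12<s<1,\qquad 1+\tfrac{4s}{d}<p<1+\tfrac{4s}{d-2s}.
\end{equation}
The last condition says that the scaling index $s_c=\frac d2-\frac{2s}{p-1}$ lies in $(0,s)$. With $D=(-\Delta)^{1/2}$, the conserved mass and energy are
$$M[u]=\|u\|_{2}^2,\qquad E[u]=\tfrac12\|D^su\|_{2}^2-\tfrac1{p+1}\|u\|_{p+1}^{p+1}.$$
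Let $Q$ be the ground state of $(-\Delta)^sQ+Q=Q^p$, see \cite{FLS}. We say that $u_0$ is \emph{below the ground state} if
\begin{equation}\label{below}
\begin{split}
E[u_0]^{s_c}M[u_0]^{s-s_c}&<E[Q]^{s_c}M[Q]^{s-s_c},\\
\|D^su_0\|_2^{s_c}\|u_0\|_2^{s-s_c}&<\|D^sQ\|_2^{s_c}\|Q\|_2^{s-s_c}.
\end{split}
\end{equation}
The second inequality implies $E[u_0]\geq0$.

When the second inequality is reversed, Boulenger, Himmelsbach and Lenzmann \cite{BHL} proved blow-up of radial $H^{2s}$ solutions for every $s\in(\frac12,1)$ and $p<1+4s$. Under \eqref{below}, Sun, Wang, Yao and Zheng \cite{SWYZ} proved scattering of radial solutions by the method of Dodson and Murphy \cite{DM}. They assumed $d\geq3$ and $s>\frac d{d+1}$, with $p>\frac{8s}3$ if $d=3$ and $p\geq2$ if $d\geq4$. Guo and Zhu \cite{GZ} treated $d\geq2$, $s\geq\frac d{2d-1}$ and all $p$ in \eqref{range}. To our knowledge this is the best radial result so far. See \cite{GSWZ} for the energy-critical case and \cite{MS} for inhomogeneous nonlinearities.

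For $s<\frac d{2d-1}$ the radial Strichartz estimates of Guo and Wang \cite{GW} lose derivatives. For this reason the same restriction appears already in the radial local theory used in \cite{Dinh,ND}. We settle the radial scattering problem in the whole range \eqref{range}. The answer depends on the exponent
$$p_*=1+\frac4{2d-1}.$$

\begin{theorem}\label{main}
Assume \eqref{range}. For every radial $u_0\in H^s(\R^d)$ satisfying \eqref{below}, the problem \eqref{eq} has a unique solution $u\in C(\R;H^s_{rad})$, and $u$ is bounded in $H^s$.

{\rm(i)} If $p\geq p_*$, every such solution scatters: there are $u_\pm\in H^s$ with
$$\lim_{t\to\pm\infty}\|u(t)-e^{-it(-\Delta)^s}u_\pm\|_{H^s}=0.$$

{\rm(ii)} If $p<p_*$, there are such solutions, of arbitrarily small $H^s$ norm, which do not scatter.
\end{theorem}

Part (ii) comes from the following more precise statement. Let $W_0$ be the positive even solution in $H^1(\R)$ of $W_0''-W_0+W_0^p=0$.

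\begin{theorem}\label{ring}
Assume \eqref{range} and $p<p_*$. Put $\mu=\frac{2(d-1)(p-1)}{5-p}$, so that $\mu<1$. For every small $m>0$ there is a global radial solution satisfying \eqref{below}, with $M[u]=m$ and $\|u_0\|_{H^s}^2\lesssim m$, such that
$$u(t)-\big(s(2s-1)h^2\big)^{\frac1{p-1}}e^{i\theta+i\rho(|x|-R)}W_0\big(h(|x|-R)\big)\to0\quad\text{in }H^s$$
as $t\to+\infty$. Here $\theta(t)\in\R$, $\rho(t)\to1$, $R(t)/t\to2s$ and $h(t)\sim t^{-\mu/2}$. This solution does not scatter forward in time.
\end{theorem}

\begin{remark}
If $s\geq\frac d{2d-1}$, then $p>p_*$ is automatic, so Theorem \ref{main} contains the theorems of \cite{SWYZ,GZ}. Our proof uses neither. If $\frac12<s<\frac d{2d-1}$, then $p_*$ lies strictly inside the interval in \eqref{range}, and both alternatives occur.
\end{remark}

\begin{remark}
The value of $p_*$ has a heuristic explanation. A radial wave of frequency close to one lives at $|x|\sim t$, and its envelope roughly solves
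$$iw_t+w_{yy}+t^{-(d-1)(p-1)/2}|w|^{p-1}w=0$$
on the line. A soliton of fixed mass then has width $t^{\mu/2}$. It can adjust to the decaying coupling only if this width is smaller than $t^{1/2}$, that is, if $p<p_*$. At $p=p_*$ the envelope equation is invariant under the $L^2$ scaling, and we have to study it for large data.
\end{remark}

\begin{remark}
Small non-scattering solutions are known for related fractional equations in the form of traveling waves \cite{BGLV,NR}, which radial symmetry excludes. We do not treat $s\leq\frac12$ or non-radial data.
\end{remark}

The plan is as follows. Section 2 contains weighted Strichartz estimates and the local theory. In Section 3 we prove a scattering criterion for $p\geq p_*$, in the spirit of \cite{Tao,DM}. In Section 4 we verify it with a Morawetz estimate, as in \cite{DM,SWYZ}. Section 5 proves Theorem \ref{ring} by adapting the backward construction of collapsing rings of Merle, Rapha\"el and Szeftel \cite{MRS}. The appendix contains the one-dimensional rigidity theorem used at $p=p_*$.

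\section{Notations and Preliminaries}

All data and solutions on $\R^d$ are radial. We write
$$\alpha=p-1,\quad q=p+1,\quad F(u)=|u|^\alpha u,\quad \omega(k)=k^{2s},\quad S(t)=e^{-itD^{2s}},$$
and $\la f,g\ra=\Re\int f\bar g$. The letters $c,C$ denote positive constants. For dyadic $N$, $P_N$ is the smooth Littlewood--Paley projection, $u_{\leq N}=\sum_{M\leq N}P_Mu$, and $\Pi_K=\sum_{1/K\leq N\leq K}P_N$. Let $L(q_1,q_2,\beta)$ be the space with norm $\||x|^{-\beta}u\|_{L^{q_1}_tL^{q_2}_x}$. For such a space $X$ we put $X'=L(q_1',q_2',-\beta)$ and
$$\|u\|_{X^s}^2=\|u_{\leq1}\|_X^2+\sum_{N>1}N^{2s}\|P_Nu\|_X^2.$$
If $1<q_2<\infty$ and $-d/q_2'<\beta<d/q_2$, the weight is a Muckenhoupt weight. Then the maximal inequality and the Littlewood--Paley inequality hold in $X$ and $X'$, see \cite{Kurtz}.

We use the radial Sobolev inequality of \cite{CO},
\begin{equation}\label{strauss}
\||x|^{\frac{d-2s}2}f\|_\infty\lesssim\|D^sf\|_2,
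\end{equation}
and its consequence that $H^s_{rad}\subset L^q$ is compact.

The Christ--Kiselev lemma \cite{CK} will be used in the following form, which we call \emph{transference}. Suppose that $\|S(t)f\|_X\lesssim\|f\|_2$, where $X$ has time exponent $q_1>2$. Let $T(t)$ be linear maps into a Banach space $B$ with $\|T(t)S(t)f\|_{L^a_tB}\leq C_0\|f\|_2$ for some $a\geq2$. Then for $t_0\in I$,
$$\|T(t)u(t)\|_{L^a_IB}\lesssim C_0\big(\|u(t_0)\|_2+\|(i\partial_t-D^{2s})u\|_{X'(I)}\big).$$

\subsection{Weighted Strichartz estimates}
With $r=|x|$, the Hankel representation
$$f(x)=|\mathbb S^{d-1}|^{-\frac12}r^{-\frac{d-1}2}\int_0^\infty(kr)^{\frac12}J_{\frac d2-1}(kr)\tilde f(k)\,dk$$
defines a unitary map $f\mapsto\tilde f$ onto $L^2(0,\infty)$, under which $D$ becomes multiplication by $k$. Plancherel's theorem in $t$ and the finiteness of $\int_0^\infty z^{1-2s}J_{d/2-1}^2(z)dz$ give the smoothing estimate of Kato--Yajima type \cite{KY}
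\begin{equation}\label{kato}
\||x|^{-s}S(t)f\|_{L^2_{t,x}}\lesssim\|f\|_2.
\end{equation}

Now let $\tilde f$ be supported in a fixed compact subset of $(0,\infty)$, and set
$$v(t,r)=(2\pi)^{-\frac12}\int e^{ikr-it\omega(k)}\tilde f(k)\,dk,\qquad r\in\R.$$
The asymptotics of Bessel functions give, with a constant $\kappa$ satisfying $|\kappa|^2=|\mathbb S^{d-1}|^{-1}$,
\begin{equation}\label{bessel}
r^{\frac{d-1}2}S(t)f=\kappa v(t,r)+\bar\kappa v(t,-r)+e(t,r),\qquad r\geq1.
\end{equation}
Here $e=\int e_0(r,k)e^{-it\omega(k)}\tilde f(k)dk$ with $|e_0|+|\partial_re_0|\lesssim1/r$. By Plancherel in $t$, Cauchy--Schwarz in $k$, and Sobolev embedding on sets of unit size, for $2\leq q_1,q_2\leq\infty$ and $R\geq1$,
\begin{equation}\label{easy}
\sup_r\|v(\cdot,r)\|_{L^2_t}+\|S(t)f\|_{L^{q_1}_tL^\infty(|x|\leq1)}+R^{\frac12}\|e\|_{L^{q_1}_tL^{q_2}(r\geq R)}\lesssim\|f\|_2.
\end{equation}

\begin{lemma}\label{oneD}
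Let $2<q_1,q_2\leq\infty$, $\delta=\frac12-\frac1{q_2}$ and $\lambda=\frac1{q_1}-\frac\delta2$. If $\lambda\leq0$, then $\|v\|_{L^{q_1}_tL^{q_2}_r}\lesssim\|f\|_2$. If $\lambda>0$, then, summing over dyadic $R\geq1$,
$$\sum_RR^{-2\lambda}\|v\|^2_{L^{q_1}_tL^{q_2}(|r|\sim R)}\lesssim\|f\|_2^2.$$
\end{lemma}

\begin{proof}
We use a $TT^*$ argument, compare \cite{GW}. Since $\omega',\omega''>0$, the kernel is $O(\la t\ra^{-1/2})$, and it decays rapidly in $(t,r)$ unless $|r|\sim|t|$. The first claim is therefore the usual Strichartz estimate combined with Bernstein's inequality.

Let $\lambda>0$, and let $T_{R,R'}$ be the $TT^*$ operator localized to $|r|\sim R$ and $|r'|\sim R'$. Young's inequality in time bounds $T_{R,R}$ by $\|\la t\ra^{-\delta}\|_{L^{q_1/2}(|t|\lesssim R)}\lesssim R^{2\lambda}$. By factorization, $\|T_{R,R'}\|\lesssim(RR')^\lambda$. This holds for all $q_1,q_2\geq2$ with $\lambda>0$. If $R\gg R'$, the kernel is also bounded by $R^{-1/2}=(RR')^{-1/4}(R'/R)^{1/4}$, and $-\frac14$ is the value of $\lambda$ at $q_1=q_2=\infty$. Interpolation gives $\|T_{R,R'}\|\lesssim(RR')^\lambda(R'/R)^c$ for $q_1,q_2>2$. Schur's test finishes the proof.
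\end{proof}

We call $(q_1,q_2,\beta)$ \emph{admissible} if $2<q_1,q_2\leq\infty$ and, with $\delta=\frac12-\frac1{q_2}$,
\begin{equation}\label{adm}
\beta\geq\tfrac1{q_1}-(d-\tfrac12)\delta,\qquad\beta\geq-(d-1)\delta,\qquad\beta<\tfrac d{q_2}.
\end{equation}
By \eqref{bessel}, \eqref{easy}, Lemma \ref{oneD} and scaling, admissible triples satisfy
\begin{equation}\label{str}
\|S(t)P_Nf\|_{L(q_1,q_2,\beta)}\lesssim N^\nu\|P_Nf\|_2,\qquad\nu=d\delta-\tfrac{2s}{q_1}+\beta.
\end{equation}

\subsection{Local theory}
Weighted chain rules were combined with radial Sobolev inequalities for wave equations in \cite{HJLW,HW}. The following elementary version is enough here.

\begin{lemma}\label{chain}
Let $X=L(q_1,q_2,\beta)$ have a Muckenhoupt weight. Suppose that multiplication by $|u|^\alpha$, and by each $|u_{\leq N}|^\alpha$, maps $X$ to $X'$ with norm at most $\Theta$. Then $\|F(u)\|_{(X')^s}\lesssim\Theta\|u\|_{X^s}$.
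\end{lemma}

\begin{proof}
The low frequency part is immediate. For $N>1$,
\begin{align*}
\|P_NF(u)\|_{X'}&\lesssim\|F(u)-F(u_{\leq N})\|_{X'}+N^{-1}\|\nabla F(u_{\leq N})\|_{X'}\\
&\lesssim\Theta\Big(N^{-1}\|u_{\leq1}\|_X+\sum_{M>1}\min(1,M/N)\|P_Mu\|_X\Big).
\end{align*}
Since $0<s<1$, Schur's test applies.
\end{proof}

\begin{proposition}\label{lwp}
For $u_0\in H^s_{rad}$, \eqref{eq} has a solution in $C([-T,T];H^s_{rad})$ with $T=T(\|u_0\|_{H^s})>0$. It is unique in $L^\infty_tH^s_{rad}$ and conserves mass and energy. A sequence of solutions bounded in $L^\infty_tH^s$ has a subsequence that converges to a solution in $L^q$, locally uniformly in time.
\end{proposition}

\begin{proof}
Let $\beta_0=\frac{\alpha(d-2s)}4<s$ and $X_0=L(2s/\beta_0,2,\beta_0)$. By \eqref{kato} and H\"older's inequality, $\|S(t)f\|_{X_0}\lesssim\|f\|_2$. By \eqref{strauss}, Lemma \ref{chain} applies with $\Theta\lesssim T^{1-\beta_0/s}\|u\|_{L^\infty H^s}^\alpha$. Hence for small $T$ the Duhamel map is a contraction on a ball of $L^\infty H^s\cap X_0^s$ in the metric of $X_0$. Its fixed point is continuous in $H^s$. Hardy's inequality gives $L^\infty H^s\subset X_0$ on bounded intervals, so the same estimate proves uniqueness. Mass conservation follows by pairing the equation with $u$.

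Put $e_N=F(u)_{\leq N}-F(u_{\leq N})$. On compact time intervals $u\in X_0^s$ and $F(u)\in(X_0')^s$, so
\begin{equation}\label{eN}
\|e_N\|_{X_0'}=o(N^{-s}),\qquad\|D^{2s}u_{\leq N}\|_{X_0}+\|\nabla u_{\leq N}\|_{X_0}+\|F(u_{\leq N})\|_{X_0}\lesssim N^s.
\end{equation}
For the last term, telescope and use $\|u_{\leq M}\|_\infty^\alpha\lesssim M^{2\beta_0}\leq M^{2s}$ for $M\geq1$. Since $\frac d{dt}E[u_{\leq N}]=\la D^{2s}u_{\leq N}-F(u_{\leq N}),ie_N\ra$, the energy is conserved.

Finally, bounded solutions are uniformly Lipschitz in $H^{-s}$, hence uniformly continuous in $L^q$. The last claim follows from the Arzel\`a--Ascoli theorem and uniqueness.
\end{proof}

\section{Scattering Criterion}

In this section $p\geq p_*$, all solutions satisfy $\|u\|_{L^\infty_tH^s}\leq E_0$, and constants may depend on $E_0$. We write
$$J(I)=\int_I\int_{\R^d}|u|^q\,dx\,dt.$$

\begin{proposition}\label{criterion}
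There is $\epsilon_0=\epsilon_0(E_0)>0$ such that every solution on $[0,\infty)$ with $\limsup_{t\to\infty}\|u(t)\|_q\leq\epsilon_0$ scatters forward in time.
\end{proposition}

\subsection{The case $p>p_*$}
Put $\delta_0=\frac{2(2s-1)}q$ and $\delta_1=\delta_0+1-\frac{(2d-1)\alpha}4$. Since $\delta_0+1<2s<\frac{d\alpha}2$, we have $\delta_1<\frac\alpha4$. If $p>p_*$, fix $\delta$ with $\max(0,\delta_1)<\delta<\min(\delta_0,\frac\alpha4)$. If $p=p_*$, take $\delta=\delta_0=\delta_1$. In both cases $\delta<\min(\frac2q,\frac\alpha4)\leq\frac12$. Define
$$X=L\big(q,\tfrac2{1-2\delta},\beta\big),\qquad Y=L\big(q,\tfrac\alpha{2\delta},-\tfrac{2\beta}\alpha\big),\qquad\beta=\tfrac{2s}q-d\delta.$$
H\"older's inequality gives $\||u|^\alpha w\|_{X'}\leq\|u\|_Y^\alpha\|w\|_X$.

Both triples are admissible. The first condition in \eqref{adm} reads $\delta\leq\delta_0$ for $X$ and $\delta\geq\delta_1$ for $Y$. The other two conditions hold strictly. Only the second one for $Y$ needs comment. It reads $\frac{(d-1)\alpha}2+2\delta\geq\frac{4s}q$, which is clear if $\alpha\geq2$ and follows from the first condition if $\alpha<2$, because then $\frac1q>\frac14$.

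In \eqref{str} we have $\nu=0$ for $X$ and $\nu=s_c$ for $Y$. The Littlewood--Paley inequality thus gives $\|S(t)f\|_X\lesssim\|f\|_2$, with no loss of derivatives.

\begin{lemma}\label{control}
There is $\eta>0$ such that $\|F(u)\|_{(X')^s(I)}\leq1$ in each of the following cases:
$$\text{\rm(a) }p>p_*\text{ and }\|u\|_{L^\infty_IL^q}\leq\eta;\qquad\text{\rm(b) }p=p_*\text{ and }J(I)\leq\eta.$$
\end{lemma}

\begin{proof}
By transference from $X_0$ and Lemma \ref{chain}, the norm $\mathcal N=\|F(u)\|_{(X')^s(I)}$ is finite for compact $I$ and continuous in the endpoints. So it suffices to show that $\mathcal N\leq2$ implies $\mathcal N\leq1$. If $\mathcal N\leq2$, transference gives $\|u\|_{X^s}\lesssim1$ and
\begin{equation}\label{allstr}
\|P_Nu\|_{L(q_1,q_2,\beta)}\lesssim N^\nu\la N\ra^{-s}\quad\text{for every admissible triple}.
\end{equation}

Use the coordinates $(\frac1{q_1},\frac1{q_2},\beta)$. In case (a), $Y$ is an interior point of the admissible set. It therefore lies strictly between $(0,\frac1q,0)$ and an admissible point. In case (b), both $Y$ and $(\frac1q,\frac1q,0)$ satisfy the first condition in \eqref{adm} with equality. So $Y$ lies strictly between $(\frac1q,\frac1q,0)$ and an admissible point. In both cases H\"older's inequality gives $\|\Pi_Ku\|_Y\leq C_K\eta^c$, and so
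$$\|u\|_Y\lesssim K^{-s_c}+K^{s_c-s}+C_K\eta^c.$$
By Lemma \ref{chain}, $\mathcal N\lesssim\|u\|_Y^\alpha$. Take $K$ large and then $\eta$ small.
\end{proof}

If $F(u)\in(X')^s([T,\infty))$, then $S(-t)u(t)$ converges in $H^s$. This proves Proposition \ref{criterion} for $p>p_*$.

\subsection{Estimates at $p=p_*$}
For the rest of this section $p=p_*$, so that
$$\alpha\leq\tfrac43,\qquad b:=\tfrac{(d-1)\alpha}2=1-\tfrac\alpha4.$$
The triple $(q,q,0)$ is admissible, with $\lambda=b/q$ and $\nu=\alpha s_c/q\in(0,s)$. By Lemma \ref{control}, subdivision and \eqref{allstr},
\begin{equation}\label{Jbound}
J(I)\lesssim1\quad\Longrightarrow\quad\|F(u)\|_{(X')^s(I)}\lesssim1,\quad\|u-\Pi_Ku\|_{L^q(I\times\R^d)}\lesssim K^{-c}.
\end{equation}
In particular $u$ scatters if $J([0,\infty))<\infty$. Away from the origin there is a bound that needs no assumption on $J$.

\begin{lemma}\label{exterior}
If $R\geq1$ and $|I|\leq R$, then $\|u\|_{L^q(I\times\{|x|\geq R\})}\lesssim1$.
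\end{lemma}

\begin{proof}
Let $m(R)$ be the supremum of these norms over $I$. In this proof $\delta=\frac12-\frac1q\leq\frac15$, and $\frac1q-\frac\delta2=(d-1)\delta$. Apply \eqref{str} to the triples $(4,\infty,-\frac{d-1}2)$ and $(\frac2\delta,q,-(d-1)\delta)$. With H\"older's inequality in time we get
\begin{align*}
R^{\frac{d-1}2}\|S(t)P_Nf\|_{L^4_IL^\infty(|x|\geq R)}&\lesssim N^{\frac{1-s}2}\|f\|_2,\\
\|S(t)P_Nf\|_{L^q(I\times\{|x|\geq R/2\})}&\lesssim N^{(1-s)\delta}\|f\|_2.
\end{align*}
Let $z=\zeta(x/R)u$, where $\zeta$ is smooth, vanishes for $|x|\leq\frac12$ and equals one for $|x|\geq1$. On the Fourier side, the mean value theorem gives $\|[D^{2s},\zeta(\cdot/R)]u\|_2\lesssim R^{-1}\|u\|_{H^{2s-1}}$. So this commutator is $O(1)$ in $L^1_IL^2$. Transference yields
$$R^{\frac{d-1}2}\|P_Nz\|_{L^4_IL^\infty(|x|\geq R)}\lesssim N^{\frac{1-s}2}\la N\ra^{(1-s)\delta}\big(1+m(R/2)^p\big).$$
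Interpolate with $\|P_Nz\|_{L^\infty L^2}\lesssim\la N\ra^{-s}$ and use H\"older's inequality in time:
$$\|P_Nz\|_{L^q(I\times\{|x|\geq R\})}\lesssim N^{(1-s)\delta}\la N\ra^{2(1-s)\delta^2-s(1-2\delta)}\big(1+m(R/2)^p\big)^{2\delta}.$$
This is summable in $N$ because $\delta\leq\frac15$ and $s>\frac12$. Also $2\delta p\leq\frac{14}{15}$. Hence $m(R)\leq C+Cm(R/2)^{14/15}$. Since $m(1)\lesssim1$, the lemma follows by induction over dyadic $R$.
\end{proof}

A \emph{frame} is a triple $(t_0,\rho,\ell)$ with $\ell$ large and $\rho$ in a fixed compact subset of $(0,\infty)$. We put $R=\ell^2$ and use the variables $t=t_0+R\tau$ and $k=\rho+\xi/\ell$. To a solution $u$ and to $\phi\in L^2(\R)$ we associate a function $g$ and a free wave $\Phi$ by
$$g(\tau,\xi)=\ell^{-\frac12}e^{i(t-t_0)\omega(k)}\tilde u(t,k),\qquad\tilde\Phi(t,k)=\ell^{\frac12}e^{-i(t-t_0)\omega(k)}\phi(\xi),$$
with $g=0$ for $k\leq0$. Then $\|g(\tau)\|_2=\|u(t)\|_2$, and
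$$\la g(\tau),\phi\ra=\la u(t),\Phi(t)\ra,\qquad\tfrac d{dt}\la u,\Phi\ra=\la iF(u),\Phi\ra.$$

\begin{lemma}\label{packet}
Let $\phi\in C_c^\infty(\R)$. For every interval $I$ and every $A\geq1$,
\begin{align}
\int_I|\la iF(u),\Phi\ra|\,dt&\lesssim_\phi J(I)^{p/q}(|I|/R)^{c},\label{P1}\\
\int_{|t-t_0|\geq AR}|\la iF(u),\Phi\ra|\,dt&\lesssim_\phi A^{-c}.\label{P2}
\end{align}
\end{lemma}

\begin{proof}
We have $|\Phi|\lesssim\ell^{-1/2}\la x\ra^{-(d-1)/2}$. By \eqref{easy}, the integral of $|\Phi|^2$ over $I\times\{\la x\ra\sim R'\}$ is $O(\min(R',|I|))$. Therefore
$$\int_I\int|\Phi|^q\lesssim\ell^{-\alpha/2}\sum_{R'\geq1}R'^{-b}\min(R',|I|)\lesssim(|I|/R)^{\alpha/4},$$
and \eqref{P1} follows from H\"older's inequality.

Now let $|t-t_0|\sim T\geq R$. For $|x|\leq cT$, each integration by parts in the Fourier integral gains $\ell/T\leq T^{-1/2}$. So $\Phi$ decays faster than any power of $T$ there. For $|x|\geq cT$, \eqref{bessel} and van der Corput's lemma give $|\Phi|\lesssim T^{-(d-1)/2}(\ell/T)^{1/2}$. The integral of $|\Phi|^q$ over this space-time region is thus $O(T^{1-b}(\ell/T)^{\alpha/2})=O((R/T)^{\alpha/4})$. Apply Lemma \ref{exterior} and sum over dyadic $T\geq AR$.
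\end{proof}

The next lemma rests on a bilinear refinement of the Strichartz inequality, of the kind used in \cite{Bourgain}.

\begin{lemma}\label{bump}
There is $K_0$ with the following property. For every large $R_*$ there is $\epsilon>0$ such that, if $I$ is compact, $J(I)=\eta$ and $\|u\|_{L^\infty_IL^q}\leq\epsilon$, then
$$R_*\leq R\leq K_0|I|,\quad K_0^{-1}\leq\rho\leq K_0,\quad|t_0-t^*|\leq K_0R,\quad\la u(t^-),\Phi(t^-)\ra\geq K_0^{-1}$$
for some times $t^-\leq t^*$ in $I$, some frame, and some $\phi$ supported in $[0,1]$ with $\|\phi\|_{C^1([0,1])}\leq K_0$.
\end{lemma}

\begin{proof}
By \eqref{Jbound}, fix $K$ with $\|u-\Pi_Ku\|_{L^q}\leq\frac14\eta^{1/q}$. Plancherel in $t$ and transference bound $\Pi_Ku$ in $L^2_IL^\infty(|x|\leq R_*)$ by a constant depending on $R_*$. Interpolating with $L^\infty_IL^q$, we see that for small $\epsilon$ the $L^q$ norm of $\Pi_Ku$ on $I\times\{|x|\geq R_*\}$ is at least $\frac12\eta^{1/q}$.

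Split $I$ into $n$ intervals on which $\|F(u)\|_{X'}\lesssim n^{-1/q'}$. On one of them, say $I'$ with left endpoint $t^-$, the preceding norm is $\gtrsim n^{-1/q}$. Since $q'<q$, we can fix $n$ so large that the Duhamel term is negligible on $I'$. Then $f=S(-t^-)\Pi_Ku(t^-)$ satisfies $\|S(t)f\|_{L^q(I'\times\{|x|\geq R_*\})}\gtrsim1$.

By \eqref{bessel}, \eqref{easy} and Lemma \ref{oneD}, and because $q>2$, there is $R=\ell^2\geq R_*$ with $\int_{I'}\int_{|r|\sim R}|v|^q\gtrsim R^b$. The integral of $|v|^2$ over this set is $O(R)$. So H\"older's inequality gives
\begin{equation}\label{L4}
\int_{I'}\int_{|r|\sim R}|v|^4\gtrsim\ell.
\end{equation}
By the $L^8_tL^4_r$ estimate the left side is $O(|I|^{1/2})$. Hence $R\lesssim|I|$.

Write $v=\sum v_j$ according to a partition of the frequencies into intervals of length $1/\ell$. The map $(k_1,k_2)\mapsto(k_1+k_2,\omega(k_1)+\omega(k_2))$ is at most two-to-one, with Jacobian comparable to $|k_1-k_2|$. So Plancherel's theorem gives
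$$\Big\|\sum_{|j-j'|>B}v_jv_{j'}\Big\|_{L^2_{t,r}}^2\lesssim\ell/B.$$
Fix $B$ so large that this is negligible in \eqref{L4}. Let $\zeta=\zeta_0(r/R)$, where $\zeta_0$ is a Schwartz function with compact Fourier support and $\zeta\geq1$ for $|r|\sim R$. Almost orthogonality in $r$ and \eqref{easy} give, on $I'\times\R$,
$$\ell\lesssim\Big\|\zeta^2\sum_{|j-j'|\leq B}v_jv_{j'}\Big\|_2^2\lesssim\sum_j\|\zeta v_j\|_4^4\lesssim R\sup_j\|\zeta v_j\|_\infty^2.$$
Since $|v_j|\lesssim\ell^{-1/2}$ everywhere, there are $j$, $t^*\in I'$ and $|r^*|\lesssim R$ with $|v_j(t^*,r^*)|\gtrsim\ell^{-1/2}$.

Let $[\rho,\rho+1/\ell]$ be the $j$th interval, and put $t_0=t^*-r^*/\omega'(\rho)$. For $\xi\in[0,1]$ let $\phi$ be the symbol of $\Pi_K$ times
$$\exp\big(i(t^*-t_0)[\omega(k)-\omega(\rho)-\omega'(\rho)(k-\rho)]\big)$$
times a suitable unimodular constant. Then $\phi$ is bounded in $C^1([0,1])$ and $\la u(t^-),\Phi(t^-)\ra=\sqrt{2\pi\ell}\,|v_j(t^*,r^*)|$.
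\end{proof}

\begin{lemma}\label{limit}
Let $u_n$ be solutions and $(t_n,\rho_n,\ell_n)$ frames with $\ell_n\to\infty$ and $\rho_n\to\rho$. Let $\mathcal T$ be a compact interval not containing $0$. Suppose that $J_n(t_n+R_n\mathcal T)$ is bounded and that $g_n(\tau)\wto g(\tau)$ for every $\tau\in\mathcal T$. Put $\gamma=\frac12\omega''(\rho)>0$ and $\hat w(\tau,\xi)=e^{-i\gamma\tau\xi^2}g(\tau,\xi)$. Then $w\in C(\mathcal T;L^2)\cap L^q(\mathcal T\times\R)$ and
\begin{equation}\label{limeq}
iw_\tau+\gamma w_{yy}+|\kappa|^\alpha|\omega'(\rho)\tau|^{-b}F(w)=0.
\end{equation}
\end{lemma}

\begin{proof}
We treat $\tau>0$. For $\tau<0$ the two main terms of \eqref{bessel} exchange roles. Put $r=\omega'(\rho_n)(t-t_n)+\ell_ny$ and
$$w_n(\tau,y)=\kappa^{-1}\ell_n^{\frac12}r^{\frac{d-1}2}e^{-i\rho_nr+i(t-t_n)\omega(\rho_n)}u_n(t,r).$$
Since $2b+\frac\alpha2=2$, the $L^q$ norms of $u_n$ and $w_n$ over $|y|\leq A$ are comparable for large $n$, with constants independent of $A$.

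We claim that $w_n\to w$ in $L^2_{loc}$. By \eqref{Jbound}, replacing $u_n$ with $\Pi_Ku_n$ costs $O(K^{-c})$. Decompose $\Pi_Ku_n(t)$ by \eqref{bessel}. The term $e$ contributes $o(1)$ uniformly.

For a free wave and fixed $y$, the time frequency of $v(t,\pm r)$ is $\pm k\omega'(\rho_n)-\omega(k)$. For the minus sign its $k$-derivative has size $\gtrsim1$. For the plus sign it has size $\gtrsim_KB/\ell_n$ where $|k-\rho_n|\geq B/\ell_n$. By Plancherel in $t$ and transference, these two pieces contribute $O_K(\ell_n^{-1}+B^{-1})$ to $\int|w_n|^2d\tau$. The remaining piece is
$$(2\pi)^{-\frac12}\int_{|\xi|\leq B}e^{i\xi y-i\gamma\tau\xi^2+o(1)}g_n(\tau,\xi)\,d\xi,$$
which converges pointwise and boundedly. Letting $n$, $B$ and $K$ tend to infinity in this order proves the claim. It follows that $w\in L^q(\mathcal T\times\R)$ and that $F(w_n)\wto F(w)$ in $L^{q'}_{loc}$.

Let $\phi\in C_c^\infty$. The same rescaling of $\Phi_n$ converges locally uniformly to $\psi$, where $\hat\psi=e^{-i\gamma\tau\xi^2}\phi$. The $L^q$ norm of $\Phi_n$ over $\{\tau\in\mathcal T,|y|>A\}$ is $O(A^{-1})+o(1)$. Indeed, integration by parts bounds the function $v$ of $\Phi_n$ by $C_N\ell_n^{-1/2}\la y\ra^{-N}$ for all real $r$. The term $e$ and the part $|x|\leq1$ are $O(1)$ in $L^2_{t,x}$ and $O(\ell_n^{-1/2})$ in $L^\infty$. We may therefore pass to the limit in $\frac d{dt}\la u_n,\Phi_n\ra=\la iF(u_n),\Phi_n\ra$ and obtain
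$$\la g(\tau_2)-g(\tau_1),\phi\ra=|\kappa|^\alpha\int_{\tau_1}^{\tau_2}(\omega'(\rho)\tau)^{-b}\la iF(w),\psi\ra\,d\tau.$$
This is the Duhamel formula for \eqref{limeq}. Continuity in $L^2$ follows from the Strichartz estimates on the line, since $q<6$.
\end{proof}

\subsection{Proof of Proposition \ref{criterion} for $p=p_*$}
Suppose that the proposition fails. Then there are solutions $u_n$ on $[0,\infty)$ with $\|u_n\|_{L^\infty L^q}\leq1/n$ and $J_n([0,\infty))=\infty$. For large $n$, divide $[0,\infty)$ into consecutive intervals with $J_n=\eta$ and apply Lemma \ref{bump} to each. We call the resulting pairs $(t^*,R)$ the \emph{marked pairs} of $u_n$. Their smallest radius tends to infinity with $n$.

We shall select a sequence of marked pairs, with frames $(t_n,\rho_n,\ell_n)$ such that $\ell_n\to\infty$. In such a frame the initial time is $\tau_n^0=-t_n/R_n$. We pass to subsequences without comment.

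\emph{Case A: $\inf R/t^*>0$ over the marked pairs of some $u_n$.} Fix this solution, and let $n$ now enumerate its marked pairs. Then $R_n\to\infty$ and $\tau_n^0\to\tau^0\in\R$. Also $g_n(\tau_n^0)\wto0$, because $\tilde u(0)$ is a fixed $L^2$ function. Each interval has length $\gtrsim R\gtrsim t^*$, so $J([T,2T])\lesssim1$ for $T\geq1$. In particular $J$ stays bounded on compact $\tau$-intervals in $(\tau^0,\infty)$. If $I\subset[0,AR_n]$ and $|I|\leq\epsilon R_n$, we split $I$ at dyadic times and obtain from \eqref{P1}
$$\int_I|\la iF(u),\Phi_n\ra|\,dt\lesssim\epsilon^c\log(2A/\epsilon).$$

\emph{Case B: this infimum is zero for all large $n$.} Start from a marked pair of $u_n$ with $t^*\geq4nR$. Here $t^*$ can be taken arbitrarily large. If there is a marked pair within time $nR$ whose radius is at most $R/2$, move to it, and repeat. The process stops, since the radii are bounded below. The total displacement is at most half of the original $t^*$.

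The final pair $(t^*,R_n)$ satisfies $t^*\geq2nR_n$. Every interval of the partition contained in $[t^*-nR_n,t^*+nR_n]$ has length $\gtrsim R_n$. Thus $\tau_n^0\to\tau^0=-\infty$, and $J_n$ stays bounded on every compact $\tau$-interval. For a fixed solution, the initial value of $g$ tends weakly to zero as $t_0\to\infty$. This is clear if $\ell\to\infty$, and follows from the Riemann--Lebesgue lemma if $\ell$ stays bounded. So we can choose $t^*$ large enough that $g_n(\tau_n^0)\wto0$. Then \eqref{P2} gives
\begin{equation}\label{past}
\limsup_{n\to\infty}\sup_{\tau_n^0\leq\tau\leq-A}|\la g_n(\tau),\phi\ra|\lesssim_\phi A^{-c},\qquad\phi\in C_c^\infty.
\end{equation}

In both cases the functions $\la g_n(\cdot),\phi\ra$ are locally equicontinuous, by \eqref{P1}. Hence $g_n$ converges weakly, locally uniformly in $\tau$, to a weakly continuous $g$, and $g(\tau)\wto0$ as $\tau\downarrow\tau^0$. By Lemma \ref{limit}, the associated $w$ solves \eqref{limeq} on $(\tau^0,\infty)\setminus\{0\}$.

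On either half-line, time reversal and rescaling turn \eqref{limeq} into equation \eqref{model} of the appendix. A solution of \eqref{model} that tends weakly to zero at a positive time vanishes, by global well-posedness in $L^2$. By Theorem \ref{rigid}, it also vanishes if its profile $g$ tends weakly to zero at $0$ or at $\infty$. So $w$ vanishes on the first component of $(\tau^0,\infty)\setminus\{0\}$. If $\tau^0<0$, weak continuity gives $g(0)=0$, and Theorem \ref{rigid} shows that $w$ vanishes for $\tau>0$ as well.

Using also \eqref{past} in Case B, we conclude that
$$\sup_{\tau_n^0\leq\tau\leq K_0}|\la g_n(\tau),\phi\ra|\to0$$
for $\phi\in C_c^\infty$, and hence uniformly for $\phi$ in compact subsets of $L^2$. The test functions in Lemma \ref{bump} lie in such a set, and $0\leq t^-\leq t_0+K_0R$. This contradicts that lemma. \qed

\section{Morawetz Estimates}

\subsection{Virial Identity}
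Let $a=\nabla\varphi$ be smooth and bounded together with its derivatives. Put
$$A=-i\big(a\cdot\nabla+\tfrac12\operatorname{div}a\big),\qquad u_m=\sqrt{\tfrac{\sin\pi s}\pi}\,(m-\Delta)^{-1}u.$$
We recall from \cite[Section 2.1 and Appendix A]{BHL} that for $u\in H^s$ one has $|\la Au,u\ra|\lesssim\|a\|_{W^{1,\infty}}\|u\|_{H^{1/2}}^2$ and
\begin{gather}
\la i[D^{2s},A]u,u\ra=\int_0^\infty m^s\int\Big(2\partial_{jk}\varphi\,\partial_j\bar u_m\partial_ku_m-\tfrac12\Delta^2\varphi|u_m|^2\Big)dx\,dm,\label{B1}\\
\int_0^\infty m^s\|\nabla u_m\|_2^2\,dm=s\|D^su\|_2^2,\label{B2}\\
\Big|\int_0^\infty m^s\int\Delta^2\varphi|u_m|^2dx\,dm\Big|\lesssim\|\Delta^2\varphi\|_\infty^s\|\Delta\varphi\|_\infty^{1-s}\|u\|_2^2.\label{B3}
\end{gather}

\begin{lemma}\label{virial}
Every solution in $C_tH^s_{rad}$ satisfies
$$\frac d{dt}\la Au,u\ra=\la i[D^{2s},A]u,u\ra-\frac\alpha q\int\Delta\varphi|u|^q\,dx.$$
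\end{lemma}

\begin{proof}
For $u_{\leq N}$, direct computation gives this identity with the extra term $2\la Au_{\leq N},ie_N\ra$. By \eqref{eN}, the time integral of that term tends to zero as $N\to\infty$. The other terms are continuous on $H^s$.
\end{proof}

\subsection{Coercivity}
Let $\Gamma(f)$ be $\|D^sf\|_2\|f\|_2^{(s-s_c)/s_c}$ divided by its value at $Q$. The sharp Gagliardo--Nirenberg inequality \cite{BHL,FLS} reads
\begin{equation}\label{GN}
\tfrac{d\alpha}q\|f\|_q^q\leq2s\,\Gamma(f)^{\alpha s_c/s}\|D^sf\|_2^2,
\end{equation}
with equality at $Q$. Hence $E[f]M[f]^{(s-s_c)/s_c}$ is at least a fixed multiple of $\frac12\Gamma^2-\frac{2s}{d\alpha}\Gamma^{d\alpha/(2s)}$, again with equality at $Q$. This function increases on $[0,1]$. By conservation and continuity, \eqref{below} implies
\begin{equation}\label{trap}
\sup_t\Gamma(u(t))<1.
\end{equation}
By Proposition \ref{lwp}, the solution is global and bounded in $H^s$.

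\subsection{Morawetz Estimate}

\begin{proposition}\label{morawetz}
Under \eqref{below}, $T^{-1}J([0,T])\to0$ as $T\to\infty$.
\end{proposition}

\begin{proof}
Take $\varphi=R^2\varphi_0(x/R)$, where $\varphi_0$ is smooth, radial and convex, equals $|x|^2/2$ for $|x|\leq1$, and is affine in $|x|$ for $|x|\geq2$. Let $\chi_R=\chi(x/R)$, where $0\leq\chi\leq1$ is smooth, supported in $|x|\leq1$, and equal to one for $|x|\leq\frac12$. Then $\nabla^2\varphi\geq\chi_R^2$.

Schur's test for the kernel of $\nabla(m-\Delta)^{-1}$ gives
$$\|\chi_R\nabla u_m-\nabla(\chi_Ru)_m\|_2\lesssim\min(m^{-1/2},R^{-1}m^{-1})\|u\|_2.$$
Together with \eqref{B2}, this implies
$$\int_0^\infty m^s\|\chi_R\nabla u_m\|_2^2\,dm=s\|D^s(\chi_Ru)\|_2^2+O(R^{-s}).$$
In particular \eqref{trap} also holds for $\chi_Ru$, uniformly for large $R$. By \eqref{strauss}, $\int_{|x|\geq R/2}|u|^q\lesssim R^{-c}$. Lemma \ref{virial}, \eqref{B1}, \eqref{B3} and \eqref{GN} now give
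$$\frac d{dt}\la Au,u\ra\geq2s\|D^s(\chi_Ru)\|_2^2-\tfrac{d\alpha}q\|\chi_Ru\|_q^q-CR^{-c}\geq c\|u\|_q^q-CR^{-c}.$$
Since $|\la Au,u\ra|\lesssim R$, we get $J([0,T])\lesssim R+TR^{-c}$. Take $R=\sqrt T$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}{\rm(i)}]
By time reversal it suffices to consider $t\to+\infty$. Suppose that $u$ does not scatter. By Proposition \ref{criterion}, $\limsup\|u(t)\|_q>\epsilon_0$. By Proposition \ref{morawetz} and uniform continuity, there are arbitrarily long intervals on which $\|u(t)\|_q<\epsilon_0$. Take such intervals with lengths tending to infinity, and let $t_n$ be the first later times with $\|u(t_n)\|_q=\epsilon_0$.

A subsequence of $u(t_n+\cdot)$ converges to a solution $U$ with $\|U(0)\|_q=\epsilon_0$ and $\|U(t)\|_q\leq\epsilon_0$ for $t\leq0$. By Proposition \ref{criterion}, $U$ scatters backward to some $U_-$.

Let $\phi$ be radial with $\hat\phi\in C_c^\infty(\R^d\setminus\{0\})$. For $\tau\geq1$, the wave $S(-\tau)\phi$ is $O(\tau^{-d/2})$, and it decays rapidly on $|x|\leq c\tau$. If $\alpha\leq1$, H\"older's inequality gives
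$$|\la iF(u),S(-\tau)\phi\ra|\leq\|u\|_2^p\|S(-\tau)\phi\|_{2/(1-\alpha)}\lesssim\tau^{-d\alpha/2}.$$
If $\alpha>1$, we bound $|u|^{\alpha-1}$ by \eqref{strauss} and get $O(\tau^{-d/2-c})$. Both bounds are $O(\tau^{-1-c})$. Duhamel's formula on $[0,t_n-T]$ therefore gives
$$|\la u(t_n-T),S(-T)\phi\ra|\leq|\la u_0,S(-t_n)\phi\ra|+CT^{-c}.$$
Letting $n\to\infty$ and then $T\to\infty$, we find $U_-=0$. By conservation of mass $U=0$, a contradiction.
\end{proof}

\section{Expanding Rings}

We now prove Theorem \ref{ring}. Since $\frac2d<\alpha<\frac4{2d-1}$, we have $\frac23<\mu<1$. The ring is described by four parameters $\sigma=(\theta,R,\rho,h)$. In this section
$$v=\omega'(\rho),\quad\gamma=\tfrac12\omega''(\rho),\quad\lambda=\rho v-\omega(\rho)+\gamma h^2,\quad\eta=\tfrac1{Rh^2},\quad y=h(r-R).$$
To leading order its mass is $\mathfrak m(\sigma)=|\mathbb S^{d-1}|\|W_0\|_2^2(\gamma h^2)^{2/\alpha}R^{d-1}h^{-1}$. Fix a small $m>0$ and let
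$$\Omega=\{\sigma:\ R>R_0/2,\ \ 1/2<\rho<2,\ \ m/2<\mathfrak m(\sigma)<2m\}.$$
On $\Omega$ we have $h\sim R^{-\mu/2}$, $\eta\sim R^{\mu-1}$ and $h\lesssim\eta$. Constants may depend on $m$, but not on the order $n$ below. We take $R_0$ large depending on $m$ and $n$, and $o(1)$ refers to $R\to\infty$.

\subsection{Approximate solution}
Put $\Lambda=\frac2\alpha+y\partial_y$ and
$$L_+=-\partial_y^2+1-pW_0^\alpha,\qquad L_-=-\partial_y^2+1-W_0^\alpha.$$
By \cite{Weinstein}, the kernels of $L_+$ and $L_-$ are spanned by $W_0'$ and $W_0$. Moreover, since $\alpha<4$, there is $c_0>0$ such that for all $e\in H^1(\R)$,
\begin{equation}\label{wein}
\la F'(W_0)e,e\ra\leq(1-c_0)\|e\|_{H^1}^2+C\sum_{\phi\in\{W_0,\,yW_0,\,iW_0',\,i\Lambda W_0\}}\la e,\phi\ra^2.
\end{equation}
Here $F'$ is the real derivative. Let $\mathcal Y$ be the class of smooth functions each of whose derivatives is bounded by a polynomial times $e^{-|y|}$. By variation of constants, $L_\pm f=g$ is solvable in $\mathcal Y$ whenever $g\in\mathcal Y$ is orthogonal to the kernel. Let $\chi\in C_c^\infty(-2,2)$ satisfy $0\leq\chi\leq1$ and $\chi=1$ on $[-1,1]$.

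\begin{lemma}\label{approx}
For every $n$ there are polynomials $W-W_0$, $\pi_1$, $\pi_2$ in $(h,\eta)$, without constant term, with the following property. The coefficients of $W-W_0$ lie in $\mathcal Y$, those of $\pi_j$ are real, and all are smooth in $\rho$. The function and the vector field
$$U(\sigma)=(\gamma h^2)^{\frac1\alpha}e^{i\theta+i\rho(r-R)}\chi\Big(\frac y{\log^2R}\Big)W(y),\qquad\Xi=(\lambda,v,\gamma h^3\pi_1,\gamma h^3\pi_2)$$
satisfy on $\Omega$
$$\Psi:=i\,\Xi\cdot\nabla_\sigma U-D^{2s}U+F(U),\qquad\|\Psi\|_{H^1}+\|\nabla_\sigma\Psi\|_2\leq R^{-n}.$$
\end{lemma}

\begin{proof}
The operator $-\Delta-\rho^2$ acts on the profile as
$$B=-2i\rho h\partial_y-h^2\partial_y^2-\frac{(d-1)h^2\eta}{1+h\eta y}(i\rho+h\partial_y),$$
so it gains a factor $h$. Replace $(-\Delta)^s$ by $\sum_{j<n'}\binom sj\rho^{2s-2j}(-\Delta-\rho^2)^j$. The symbol of the error is $O(||\xi|^2-\rho^2|^{n'})$, and its $\rho$-derivative is $O(||\xi|^2-\rho^2|^{n'-1})$. So the error is acceptable if $n'$ is large. On the profile, this polynomial in $\Delta$ acts as
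$$\omega(\rho)-ivh\partial_y-\gamma h^2\partial_y^2+h^2O(h,\eta).$$

Ignore the cutoff for the moment. After division by $\gamma h^2$, the equation $\Psi=0$ becomes
\begin{equation}\label{formal}
W_{yy}-W+F(W)-\pi_1yW+i\pi_2\Lambda W+\mathcal R_1W+\mathcal R_2W=0.
\end{equation}
Here $\mathcal R_1$ is a power series in $(h,\eta)$ without constant term. Its coefficients are differential operators in $y$ with polynomial coefficients. The other operator is
$$\mathcal R_2=ih\pi_1\Big(\frac{\gamma'}{\alpha\gamma}+\partial_\rho\Big)+i\pi_2h\partial_h-i\Big(\frac{v\eta}\gamma+2\pi_2\Big)\eta\partial_\eta.$$
Both operators raise the degree in $(h,\eta)$. Expand $F(W)=W_0^pF(W/W_0)$ by Taylor's formula at $1$. The coefficient of $h^j\eta^k$ in \eqref{formal} then reads
$$L_+\Re W_{jk}+\pi_{1,jk}\,yW_0=f_{jk},\qquad L_-\Im W_{jk}-\pi_{2,jk}\,\Lambda W_0=g_{jk},$$
where $f_{jk},g_{jk}\in\mathcal Y$ involve only terms of lower degree. Since $\la yW_0,W_0'\ra\neq0$ and $\la\Lambda W_0,W_0\ra\neq0$, we can choose $\pi_{1,jk}$ and $\pi_{2,jk}$ so that both equations are solvable in $\mathcal Y$.

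Stop at degree $n'$. On the support of the cutoff, $W/W_0=1+O(R^{-c})$. Hence the Taylor expansion is valid there, and the error in \eqref{formal} and its $y$-derivative are $O(\eta^{n'}W_0)$. The cutoff produces errors smaller than any power of $R$, and a $\sigma$-derivative costs a fixed power of $R$. It remains to take $n'$ large.
\end{proof}

Note that the $\rho$ and $h$ components of $\Xi$ are $O(h/R)$. The vectors $\partial_\theta U$, $h^{-1}(\partial_R+\rho\partial_\theta)U$, $h\partial_\rho U$ and $h\partial_hU$ have the profiles
\begin{equation}\label{tangent}
iW_0,\qquad-W_0',\qquad iyW_0,\qquad\Lambda W_0,
\end{equation}
up to $o(1)$ in $L^2$. So the matrix $\la i\partial_jU,\partial_kU\ra$, with $\partial_j=\partial_{\sigma_j}$, has an inverse of size at most $R^C$.

\subsection{The linearized energy}
Choose $\psi\in C_c^\infty(0,\infty)$ with $0\leq\psi\leq1$, equal to one only at $1$, and with $\psi''(1)<0$. Put $z=x/R$ and $a=\psi(|z|)z/|z|$. With $A$ as in Section 4.1, let
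$$\cH=D^{2s}-vA+\lambda.$$

\begin{lemma}\label{quad}
For $\sigma\in\Omega$ and $\ve\in H^s_{rad}$,
\begin{gather}
h^2\|\ve\|_{H^s}^2\lesssim\la\cH\ve,\ve\ra,\label{H1}\\
\big|\big\la(\Xi\cdot\nabla_\sigma\cH-iv[D^{2s},A])\ve,\ve\big\ra\big|\lesssim R^{-1}\la\cH\ve,\ve\ra.\label{H2}
\end{gather}
If moreover $\la\ve,i\partial_jU\ra=0$ for $j=1,\dots,4$, then
\begin{equation}\label{H3}
\la F'(U)\ve,\ve\ra\leq(1-c)\la\cH\ve,\ve\ra.
\end{equation}
\end{lemma}

\begin{proof}
We use the Weyl calculus in $(z,\xi)$ with semiclassical parameter $1/R$. Note that $1/R=o(h^2)$. Let $\chi_0$ be a cutoff to a small neighborhood of $\xi=0$. Put $\omega_1=(1-\chi_0)|\xi|^{2s}$ and $H=\omega_1-v\,a\cdot\xi+\lambda$. Then $\Op(H)\leq\cH$. On the support of $\chi_0$ we have $H\gtrsim1$, and elsewhere
$$H=\big[\omega(|\xi|)-\omega(\rho)-v(|\xi|-\rho)\big]+v(|\xi|-a\cdot\xi)+\gamma h^2.$$
Let $\mathsf d$ be the minimum of $1$ and the distance to $\Sigma=\{|z|=1,\ \xi=\rho z\}$. Strict convexity of $\omega$ and the choice of $\psi$ give
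$$H\sim h^2+\mathsf d^2\la\xi\ra^{2s}.$$
By the sharp G\aa rding inequality \cite[Chapter 9]{Zworski}, for real symbols $\mathsf c$ in a bounded subset of $S^{2s}_{1,0}$,
\begin{equation}\label{garding}
\mathsf c\leq H\quad\Longrightarrow\quad\la\Op(\mathsf c)\ve,\ve\ra\leq\la\cH\ve,\ve\ra+CR^{-1}\|\ve\|_{H^s}^2.
\end{equation}
The choice $\mathsf c=ch^2\la\xi\ra^{2s}$ gives \eqref{H1}. The error in \eqref{garding} is therefore $o(1)\la\cH\ve,\ve\ra$.

For \eqref{H2}, first replace $D^{2s}$ by $\Op(\omega_1)$ in the commutator. Let a dot denote $\Xi\cdot\nabla_\sigma$. Up to a form of size $R^{-2}\|\ve\|_{H^s}^2$, the operator has the symbol
$$-\dot v\,(a\cdot\xi-\rho)+(\gamma h^2)^{\textstyle\cdot}-\frac vR(\nabla\omega_1(\xi)-vz)\cdot\nabla_z(a\cdot\xi).$$
We have $\dot v=O(h/R)$, $(\gamma h^2)^{\textstyle\cdot}=O(h^2/R)$ and $|a\cdot\xi-\rho|\lesssim\mathsf d\la\xi\ra$. Both factors in the last term vanish on $\Sigma$. So the symbol is $O(H/R)$, and \eqref{garding} applies. The remaining multiplier $\chi_0|\xi|^{2s}$ is Lipschitz. By Schur's test on the Fourier side, its commutator with $A$ contributes $O(R^{-1}\|\Op(\chi_1)\ve\|_2^2+R^{-2}\|\ve\|_2^2)$, where $\chi_1$ is a slightly larger cutoff. Since $\chi_1^2\lesssim H$, this proves \eqref{H2}.

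For \eqref{H3}, let $\xi_r=\xi\cdot z/|z|$. Then
$$(\xi_r-\rho)^2\leq(|\xi|-\rho)^2+2\rho(|\xi|-\xi_r),\qquad2\gamma\rho=(2s-1)v<v.$$
Let $\zeta=\chi(\frac{|z|-1}{c_1})\chi(\frac{|\xi|-\rho}{c_1})$ with $c_1$ small. It follows that
$$(1-\tfrac{c_0}2)\gamma\zeta^2\big((\xi_r-\rho)^2+h^2\big)\leq H,\qquad(1-\zeta)^2\lesssim H.$$
Let $\ve_1=\chi(\frac{|z|-1}{c_1})\chi(\frac{D-\rho}{c_1})\ve$, and define $e(y)$ by
$$|\mathbb S^{d-1}|^{\frac12}r^{\frac{d-1}2}\ve_1=h^{\frac12}e^{i\theta+i\rho(r-R)}e(y).$$
Then \eqref{garding} gives
$$(1-\tfrac{c_0}2)\gamma h^2\|e\|_{H^1}^2\leq(1+o(1))\la\cH\ve,\ve\ra,\qquad\|\ve-\ve_1\|_2^2\lesssim\la\cH\ve,\ve\ra.$$
Since $|F'(U)|\lesssim h^2$, we deduce
$$\la F'(U)\ve,\ve\ra=\gamma h^2\la F'(W_0)e,e\ra+o(1)\la\cH\ve,\ve\ra.$$
By orthogonality and \eqref{tangent}, the four scalar products in \eqref{wein} are bounded by $o(1)\|\ve\|_2+C\|\ve-\ve_1\|_2$. Now \eqref{wein} gives \eqref{H3}.
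\end{proof}

\subsection{Proof of Theorem \ref{ring}}
Let $K$ be large, $n=2K$ and $\alpha'=\min(\alpha,1)$. Take $\sigma_1\in\Omega$ with $\rho=1$, $\mathfrak m=m$ and radius $R_1\gg R_0$. Let $u$ be the solution with data $U(\sigma_1)$. Since $\|U\|_{H^s}^2\leq Cm$ with $C$ independent of $m$, this solution satisfies \eqref{below} and is global.

We follow it backward in time. By the implicit function theorem, we can write
$$u=U(\sigma(t))+\ve,\qquad\la\ve,i\partial_jU\ra=0,$$
with $\sigma\in C^1$, as long as
\begin{equation}\label{boot}
\sigma\in\Omega,\qquad\|\ve\|_{H^s}\leq R^{-K}.
\end{equation}
We show that \eqref{boot} persists until $R=R_0$. Put
$$\mathcal F=F(U+\ve)-F(U),\qquad N=\mathcal F-F'(U)\ve,\qquad\Psi_1=\Psi+i(\dot\sigma-\Xi)\cdot\nabla_\sigma U.$$
Then $i\ve_t=D^{2s}\ve-\mathcal F-\Psi_1$ and $|N|\lesssim|\ve|^{1+\alpha'}+|\ve|^p$.

{\bf Modulation.} Differentiate the orthogonality conditions in time, and use
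$$\partial_j\Psi=i\,\Xi\cdot\nabla_\sigma\partial_jU+i\,\partial_j\Xi\cdot\nabla_\sigma U-(D^{2s}-F'(U))\partial_jU.$$
The second term on the right is orthogonal to $\ve$. We obtain
$$\la\Psi_1+N,\partial_jU\ra+\la\ve,\partial_j\Psi+i(\dot\sigma-\Xi)\cdot\nabla_\sigma\partial_jU\ra=0.$$
Inverting the matrix $\la i\partial_jU,\partial_kU\ra$ gives
\begin{equation}\label{mod}
|\dot\sigma-\Xi|+\|\Psi_1\|_{H^1}\leq R^{C-(1+\alpha')K}.
\end{equation}
In particular $\dot R\sim1$. The conserved quantities are $M[u]=(1+o(1))\mathfrak m$ and $E[u]=(\frac12\omega(\rho)+o(1))\mathfrak m$. Hence, uniformly in $R_1$,
\begin{equation}\label{param}
\mathfrak m=m+o(1),\qquad\rho=1+o(1).
\end{equation}
So $\sigma$ does not leave $\Omega$ while $R\geq R_0$.

{\bf Energy estimate.} We call a term negligible if it is $O(R^{C-(2+\alpha')K})$. Let
$$G=\tfrac12\la\cH\ve,\ve\ra-\int g\,dx,\qquad g=\tfrac1q|U+\ve|^q-\tfrac1q|U|^q-\Re(F(U)\bar\ve).$$
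Up to a negligible term, $\int g$ equals $\frac12\la F'(U)\ve,\ve\ra$. So by \eqref{H3}, $G$ and $\la\cH\ve,\ve\ra$ are comparable up to negligible terms.

In terms of $u$, the functional $G$ is $E[u]+\frac\lambda2M[u]-\frac v2\la Au,u\ra$ plus an affine expression with coefficient in $H^1$. Hence Proposition \ref{lwp} and Lemma \ref{virial} justify differentiating it. We use the identities
$$\Re(\bar{\mathcal F}\,i\ve+\bar N\,iU)=0,\qquad\nabla g=\Re(\bar{\mathcal F}\nabla\ve+\bar N\nabla U).$$
With $Z=U_t+v\,a\cdot\nabla U-i\lambda U$, they give
\begin{align*}
G'={}&\tfrac12\la(\partial_t\cH-iv[D^{2s},A])\ve,\ve\ra-\la N,Z\ra\\
&+v\int\operatorname{div}a\,\big(\tfrac12\Re(\mathcal F\bar\ve)-g\big)dx+\la\cH\ve-\mathcal F,i\Psi_1\ra.
\end{align*}
The last term is negligible by \eqref{mod}. The first is handled by \eqref{H2} and \eqref{mod}. The integrand in the third is $O(R^{-1}(h^2|\ve|^2+|\ve|^q))$.

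For the second term, the formulas for $U$ and $\Xi$ and the equality $\psi'(1)=0$ give $|Z|\lesssim R^{-1}\la y\ra^2|U|$. This holds up to errors from the cutoff and from $\dot\sigma-\Xi$, which contribute negligibly. By treating $|\ve|\leq|U|/2$ and $|\ve|>|U|/2$ separately, we see that $|N||U|\lesssim|U|^\alpha|\ve|^2+|\ve|^q$. Finally $\la y\ra^2|U|^\alpha\lesssim h^2$. With \eqref{H1}, we arrive at
$$|G'|\leq CR^{-1}|G|+R^{C-(2+\alpha')K},$$
where $C$ does not depend on $K$.

Now $G=0$ when $R=R_1$, and $\dot R\sim1$. For large $K$, Gronwall's inequality and \eqref{H1} give
$$\|\ve\|_{H^s}^2\leq R^{C-(2+\alpha')K}\leq\tfrac14R^{-2K}.$$
This closes the bootstrap.

{\bf Conclusion.} Translate time so that $R(0)=R_0$, and let $R_1\to\infty$. By Proposition \ref{lwp} and the Arzel\`a--Ascoli theorem, the solutions and the parameters, with $\theta$ taken modulo $2\pi$, converge along a subsequence. The limit satisfies \eqref{boot} and \eqref{param} for all $t\geq0$, and $R(t)/t\to2s$. This gives the stated asymptotics, the equality $M[u]=m$, and the smallness of $u_0$.

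Since $ht^{1/2}\to\infty$, the mass of $u(t)$ in the shell $||x|-R(t)|\leq t^{1/2}$ tends to $m$. The shell has volume $o(t^d)$. Free waves are $O(t^{-d/2})$ for a dense set of data, so the mass of any free $L^2$ wave in the shell tends to zero. Hence $u$ does not scatter. This proves Theorem \ref{ring} and Theorem \ref{main}(ii). \qed

\section{Appendix: rigidity on the line}

Let $0<\alpha<2$ and $b=1-\frac\alpha4$, and consider
\begin{equation}\label{model}
iw_t+w_{yy}+t^{-b}F(w)=0,\qquad t>0,\quad y\in\R.
\end{equation}
The coefficient is locally bounded. So the mass-subcritical theory of \cite{Tsutsumi} gives global well-posedness in $C_tL^2\cap L^q_{t,loc}L^q_y$, with conservation of mass.

The equation is invariant under translations, Galilean boosts and the scaling $\lambda^{1/2}w(\lambda^2t,\lambda y)$. It is also invariant under the inversion $t^{-1/2}e^{iy^2/4t}\bar w(1/t,y/t)$.

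\begin{theorem}\label{rigid}
If $w$ solves \eqref{model} and $e^{-it\partial_y^2}w(t)\wto0$ in $L^2$, either as $t\to0$ or as $t\to\infty$, then $w=0$.
\end{theorem}

We reduce to a compact self-similar solution and gain regularity from the Duhamel formula, in the spirit of \cite{KTV}. We then pass to an equation with repulsive harmonic potential, compare \cite{Carles,HM}. The exponentially weighted virial argument in the last step borrows an integration by parts from \cite{KMM}.

\begin{proof}
The inversion exchanges the two hypotheses. So suppose that $w\neq0$ and $w(t)\wto0$ as $t\to0$. Let $\mathcal C$ be the class of solutions with this limiting behavior and with mass at most that of $w$. Put
$$\|f\|_T=\Big(\int_T^{2T}t^{-b}\|f(t)\|_q^q\,dt\Big)^{1/q},$$
and define $\|f\|_T'$ in the same way with $q'$. By the local theory and scaling, $\|w\|_T$ is bounded uniformly in $T$ and in $w\in\mathcal C$. By the Strichartz and dispersive estimates,
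\begin{equation}\label{duh}
\Big\|\int_{I(t)\cap[T',2T']}e^{i(t-t')\partial_y^2}t'^{-b}G(t')\,dt'\Big\|_T\lesssim\min\Big(\frac T{T'},\frac{T'}T\Big)^{\frac\alpha{4q}}\|G\|_{T'}',
\end{equation}
where $I(t)$ is $(0,t)$ or $(t,\infty)$.

{\bf Step 1: persistent concentration.} For $w\in\mathcal C$, the Duhamel formula from $t=0$ and \eqref{duh} give
$$\|w\|_T\leq C\sum_{j\geq0}2^{-cj}\|w\|_{2^{-j}T}^p.$$
Fix $\epsilon$ small and then $n$ large. If $\|w\|_T\leq\epsilon$ for all $T$, then $w=0$. If $\|w\|_{T'}\leq\epsilon$ for all $T'\in[2^{-n}T,T]$, then $\|w\|_T\leq\epsilon/2$. By continuity, the bound $\epsilon$ then persists for all later times. So every nonzero $w\in\mathcal C$ admits times $T_k\downarrow0$ with
$$2\leq T_k/T_{k+1}\leq2^{n+1},\qquad\|w\|_{T_k}>\epsilon.$$

{\bf Step 2: a compact solution.} By local smoothing, any sequence in $\mathcal C$ has a subsequence converging to a solution. The convergence holds in $L^2_{loc}$, and weakly in $L^2_y$ locally uniformly in $t$. The limit belongs to $\mathcal C$. Indeed, H\"older's inequality in the Duhamel formula gives $|\la w(t),e^{it\partial_y^2}\phi\ra|\lesssim_\phi t^c$ for Schwartz $\phi$, uniformly on $\mathcal C$.

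Suppose that $\|w_k\|_1>\epsilon$ for all $k$. Apply the argument of Lemma \ref{bump} on $[1,2]$, with $\omega(k)=k^2$, $\ell=1$, and without frequency truncation or spatial weight. It shows that, after translations and boosts, all such limits of $w_k$ are nonzero. By Step 1 and scaling, the infimum of the mass over $\mathcal C\setminus\{0\}$ is therefore attained.

Let $w$ be a minimizer. Normalizing at the times $T_k$, write
$$w(t,y)=e^{i\xi_ky-i\xi_k^2t}\,T_k^{-1/4}w_k\big(t/T_k,(y-y_k-2\xi_kt)/\sqrt{T_k}\big),$$
where all limits of $w_k$ are nonzero. By minimality no mass is lost in these limits. So $\{w_k(1)\}$ is precompact in $L^2$, and by continuity of the flow so is $\{w_k(t):2^{-n-1}\leq t\leq1\}$.

Thus for $t\in[T_{k+1},T_k]$, two thirds of the mass of $e^{-it\partial_y^2}w(t)$ lie within $CT_k^{1/2}$ of $y_k$. Likewise two thirds of the mass of its Fourier transform lie within $CT_k^{-1/2}$ of $\xi_k$. Comparing consecutive indices at $t=T_{k+1}$ gives
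$$|y_{k+1}-y_k|\lesssim T_k^{1/2},\qquad|\xi_{k+1}-\xi_k|\lesssim T_k^{-1/2}.$$
Summing, we get $|\xi_k|\lesssim T_k^{-1/2}$ and, after one translation, $|y_k|\lesssim T_k^{1/2}$. Hence
$$W(\tau,y)=t^{1/4}w(t,\sqrt t\,y),\qquad\tau=\log t,$$
stays in a compact subset of $L^2$ as $\tau\to-\infty$. Taking a limit of translates in $\tau$, we obtain a nonzero solution for which $\{W(\tau):\tau\in\R\}$ is precompact. From now on $w$ denotes this solution.

{\bf Step 3: regularity.} By compactness $e^{-it\partial_y^2}w(t)\wto0$ as $t\to\infty$, so the Duhamel formula from $+\infty$ holds. Put $z=w(t,y+h)-w(t,y)$. For $\vartheta\leq1$ let
$$\mathsf n(\vartheta)=\sup\{\|z\|_T:\ T>0,\ |h|\leq\vartheta\sqrt T\}<\infty.$$
To estimate it, scale to $T=1$. By \eqref{duh}, the times $t'\geq L$ contribute $O(L^{-c}\mathsf n(\vartheta))$. Fix $L$ large.

On $[1,L]$ the difference of the nonlinear terms is $V_1z+V_2\bar z$, where the $V_j$ range over a precompact subset of $L^{q/\alpha}([1,L]\times\R)$. At the cost of an arbitrarily small multiple of $\mathsf n(\vartheta)$, we may replace the $V_j$ by members of a finite subset of $C_c^\infty$. The corresponding Duhamel term is $O(\mathsf n(\vartheta))$ in $L^\infty_tH^{1/2}$, by the dual local smoothing estimate. It is $O(\vartheta)$ in $L^\infty_tH^{-1}$, because $\|z\|_{H^{-1}}\lesssim|h|$. For every $\epsilon'>0$ we have $\|f\|_q\leq\epsilon'\|f\|_{H^{1/2}}+C_{\epsilon'}\|f\|_{H^{-1}}$. We conclude that $\mathsf n(\vartheta)\leq\frac12\mathsf n(\vartheta)+C\vartheta$.

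The dual Strichartz estimate now gives $\|z(1)\|_2\lesssim\sum_{j\geq0}\mathsf n(2^{-j/2}|h|)\lesssim|h|$. By scaling, $W$ is bounded in $H^1$. The inversion replaces $W(\tau)$ by $e^{iy^2/4}\bar W(-\tau)$, which is again precompact and hence also bounded in $H^1$. So $yW$ is bounded in $L^2$.

{\bf Step 4: virial argument.} The function $Z=e^{-iy^2/8}W$ solves
$$iZ_\tau+Z_{yy}+\tfrac1{16}y^2Z+VZ=0,\qquad V=|Z|^\alpha.$$
It is bounded in $H^1$, and $yZ$ is bounded in $L^2$. In particular $V\leq V_0$ for some constant $V_0$.

With $\chi$ as in Section 5, let $\psi=\chi(y/L)\tanh y$. For large $\lambda$ define $\varphi$ and $a$ by $\varphi'=\lambda\psi$, $a'=e^{2\varphi}$ and $\varphi(0)=a(0)=0$. Since $a$ grows linearly, $\mathcal M=\Im\int a\bar ZZ_y\,dy$ is bounded in $\tau$. With $f=e^\varphi Z$, the virial identity reads
\begin{align*}
\mathcal M'&=\int\Big(2a'|Z_y|^2-\tfrac12a'''|Z|^2+\tfrac18ya|Z|^2-\tfrac\alpha qa'|Z|^q\Big)dy\\
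&=\int\Big(2|f_y|^2+\Big(\lambda\psi'+\frac{ya}{8a'}-\frac\alpha qV\Big)|f|^2\Big)dy.
\end{align*}
Since $V|f|^2=e^{-\alpha\varphi}|f|^q$, integration by parts gives
$$\alpha\lambda\int\psi^2V|f|^2=\int\psi'V|f|^2+q\int\psi V\Re(\bar ff_y).$$
By Cauchy--Schwarz, if $\lambda$ is large in terms of $V_0$ and $\alpha$, then
$$\int\psi^2V|f|^2\leq\int|\psi'||f|^2+\int|f_y|^2.$$
For $|y|\leq L$ we have $\psi^2+\psi'=1$, so $V\leq\psi^2V+V_0\psi'$. Also $ya\geq0$, and $|\varphi'|\leq\lambda$ gives $|a|\geq c_\lambda a'$ for $|y|\geq1$. Therefore, with constants independent of $L$,
$$\mathcal M'\geq(\lambda-V_0-1)\int_{|y|\leq L}\psi'|f|^2+\int_{|y|>L}(c_\lambda|y|-C_\lambda)|f|^2.$$
Fix $\lambda$ large and then $L$ large. We get $\mathcal M'\geq c\|Z\|_2^2$ for all $\tau\in\R$. The right side is a positive constant, which contradicts the boundedness of $\mathcal M$.
\end{proof}

\end{document}
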